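# Exact scalar field unification of interacting viscous dark fluids from kinetic braiding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether one scalar field Lagrangian can describe an interacting viscous dark fluid for a whole range of initial data, and not only along one expansion history. For arbitrary smooth equation of state, viscosity and interaction, we find by quadratures all the Lagrangians with kinetic braiding that do so. Suppose that the dark fluid is the only source and that its effective pressure is non-positive. Then, over any finite time, the Lagrangian can be chosen to have the same homogeneous dynamics as the fluid, no ghost, and any prescribed sound speed $0<c_s\le1$, however often the solutions cross the phantom divide. For a constant and a thermodynamic equation of state parameter we give Lagrangians in closed form. Ordinary matter can be included, but we prove that the Lagrangian must then depend on it, unless the viscosity obeys a special condition.

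*Keywords:* scalar-tensor gravity, kinetic braiding, interacting viscous dark fluid, phantom divide.

## I. Introduction

The origin of the accelerated expansion of the universe remains unknown. One possibility is a dark sector with bulk viscosity [1], whose components may also exchange energy. Such models are still being compared with data [2,3]. Their viscous pressure is usually postulated, even when the dark energy is a scalar field [4], so it is natural to ask whether it can be derived from an action.

Madriz Aguilar, Gil-Ocaranza, Montes and Zamarripa [5] proposed to describe the whole interacting viscous dark fluid by the non-canonical scalar of a geometrical scalar-tensor theory. They treated two equations of state, with one viscosity law, no ordinary matter and a constant ratio of the dark densities. Their second case also uses late-time and small-parameter approximations. In each case the Lagrangian is fitted to one solution, and stability is not examined.

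More general reconstructions are known. Non-phantom viscous backgrounds can be mimicked by a canonical field [6], and a given expansion history by k-essence [7], although k-essence cannot cross the phantom divide stably [8]. Kinetic braiding removes that restriction [9,10]. Braided models have been designed for a given history [11,12], and Horndeski theories have been reconstructed with stability built in [13,14]. Stable crossing models are under active study [15]. These reconstructions prescribe one history, so that a change in the initial data of the scalar need not give a solution of the fluid equations. Equivalence for all initial data is known for special systems, such as barotropic perfect fluids and dust with a cosmological constant [16,17]. As far as we know, it has not been obtained for a general interacting viscous fluid.

In this paper we obtain that equivalence, show that it is compatible with stability, and find a limit to it. Section II introduces the action and Section III the field equations. Section IV contains the unification (Result 1), its stable version (Result 2) and the two cases of [5]. Section V deals with the dependence on ordinary matter (Result 3). Section VI gives some final remarks.

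## II. The formalism of scalar-tensor gravity with braiding

We set $8\pi G=1$ and use the signature $(+,-,-,-)$. In the Riemann frame, with the gauge vector set to zero, the action of [5] is

$$S=\int d^4x\sqrt{-h}\left[\frac R2+\frac12\omega(\phi)\,\phi^{,\alpha}\phi_{,\alpha}-V(\phi)\right].\tag{1}$$

There the viscosity $\eta$ is identified through the trace of

$$\eta\,\nabla_\sigma U^\sigma(h_{\mu\nu}-U_\mu U_\nu)=(\omega-1)\left(\phi_{,\mu}\phi_{,\nu}-\tfrac12h_{\mu\nu}\phi^{,\alpha}\phi_{,\alpha}\right).\tag{2}$$

However, contracting (2) with $U^\mu U^\nu$ gives $(\omega-1)\dot\phi^2=0$ for a homogeneous field. The full tensor relation therefore cannot hold with a non-zero viscous pressure.

We keep the frame and enlarge the scalar Lagrangian. Let $v=(\phi^{,\alpha}\phi_{,\alpha})^{1/2}>0$, $U_\mu=\phi_{,\mu}/v$ and $\theta=\nabla_\mu U^\mu$. We consider

$$S=\int d^4x\sqrt{-h}\left[\frac R2+\mathcal L\right]+S_e,\qquad \mathcal L=P(\phi,v)+B(\phi,v)\,\theta,\tag{3}$$

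where $S_e$ describes minimally coupled ordinary matter. Integration by parts turns $\mathcal L$ into $K+G_3\Box\phi$, with

$$B_v=vG_{3v},\qquad P-vB_\phi=K-v^2G_{3\phi}.$$

Subscripts $\phi$ and $v$ denote partial derivatives. Thus (3) is the kinetic braiding theory of [9,10], which has second-order field equations, one scalar mode and luminal gravitational waves. Nothing below depends on the geometrical origin of $\phi$.

## III. The field equations with a dark fluid and ordinary matter

We take $ds^2=dt^2-a^2d\mathbf x^2$ and write $N=\ln a$ and $H=\dot N>0$. Then $v=\dot\phi$ and $\theta=3H$. Restoring the lapse, and varying it and $a$, gives

$$\rho_\phi=vP_v-P+3HvB_v,\qquad p_\phi=P-\dot B,\tag{4}$$

$$3H^2=\rho_\phi+\rho_e,\qquad -2\dot H-3H^2=p_\phi+p_e.\tag{5}$$

Ordinary matter is specified by a function $\rho_e(a)$, with

$$\frac{d\rho_e}{dN}=-6m_e,\qquad m_e=\tfrac12(\rho_e+p_e).$$

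Since $v\neq0$, the scalar field equation follows from (5) by the Bianchi identity.

For the perturbations we use the known criteria of [18, Eqs. (4.27)–(4.33)] and [19, Eq. (3.13)]. Define

$$\Theta=H-\frac v2B_v,\qquad \mathcal D=\frac v2\left(\frac{\partial\rho_\phi}{\partial v}\right)_{\phi,H}-3\Theta(H-\Theta),\qquad \mathcal F=\Theta(H-\Theta)-\dot\Theta-m_e.\tag{6}$$

For $\Theta\ne0$, the scalar mode has kinetic coefficient $\mathcal D/\Theta^2$ and squared sound speed $c_s^2=\mathcal F/\mathcal D$. We call it *stable* if $\mathcal D>0$ and $\mathcal F>0$, which excludes ghost and gradient instabilities. In the notation of [19], $\alpha_B=2(1-\Theta/H)$ and $2\mathcal D=H^2(\alpha_K+\tfrac32\alpha_B^2)$.

The dark fluid to be described has density $\rho_{df}=\rho_{de}+\rho_m$ and effective pressure $p_{df}=p_{de}-3\eta H$. It obeys

$$\begin{aligned}\dot\rho_{de}+3H(\rho_{de}+p_{de})-9\eta H^2\rho_{de}/\rho_{df}&=-Q,\\ \dot\rho_m+3H\rho_m-9\eta H^2\rho_m/\rho_{df}&=Q,\end{aligned}\tag{7}$$

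together with (5), with $\rho_{df},p_{df}$ in place of $\rho_\phi,p_\phi$. Here $p_{de}$, $\eta$ and $Q$ are arbitrary smooth functions of $\rho_{de},\rho_m,H,\dot H$. With $m_d=\tfrac12(\rho_{df}+p_{df})$ we have $\dot H=-m_e-m_d$. The model of [5] corresponds to $\rho_e=0$ and

$$\eta=\alpha H+\beta\dot H/H.\tag{8}$$

If $B=0$, then (6) gives $\mathcal F=m_d$. Braiding is thus necessary within (3) for a stable description of a phantom phase, $m_d<0$.

## IV. A scalar model of the viscous dark fluid

Let $a(t,I)$ be a smooth family of expanding solutions of the fluid equations, all with the same $\rho_e(a)$, on the rectangle

$$\mathcal R=\{0\le t\le T,\ I_1\le I\le I_2\}.$$

Neither side needs to be small. A dot is a derivative at fixed $I$, and a subscript $I$ is a derivative at fixed $t$.

Without ordinary matter the state of the fluid is $(\rho_{de},\rho_m)$. If $I$ labels an arc of initial data transverse to the flow, the family sweeps out a two-dimensional region of this phase plane. With ordinary matter, $I$ can be the initial density of a one-component viscous fluid.

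We say that $(P,B)$ *represents* the family if there is a function $\phi(t,I)$, with $v=\dot\phi>0$, such that $(\phi,v)$ are coordinates on $\mathcal R$ and $\rho_\phi=\rho_{df}$, $p_\phi=p_{df}$ throughout $\mathcal R$.

Given such coordinates, put $\tau=-\phi_I/\dot\phi$ and $Y=\partial_I+\tau\partial_t$, so that $Y\phi=0$. Every function $f$ satisfies $\partial_t(Yf)=Y\dot f+\dot\tau\dot f$. Taking $f=\phi$ gives $Yv=-\dot\tau v$. Hence $\dot\tau\ne0$ and

$$vf_v=-\frac{Yf}{\dot\tau}.\tag{9}$$

Now introduce $W=H-B/2$. The second equation in (5) holds exactly when

$$B=2(H-W),\qquad P=-2\dot W-3H^2-p_e.\tag{10}$$

The first equation in (5) reads $3H^2-\rho_e+P=vP_v+3HvB_v$. By (10), its left side is $-2\dot W-2m_e$. By (9) and (10), its right side is $(2Y\dot W+6H\,YW+Yp_e)/\dot\tau$. It is therefore equivalent to

$$\partial_t(a^3\,YW)=-a^3\left(m_e\dot\tau+\tfrac12Yp_e\right).\tag{11}$$

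Let $M=-\int_0^ta^3m_e\,dt$. From $Y\rho_e=-6m_eYN$ we get $Y(a^3m_e)=\tfrac12a^3Yp_e$, so the right side of (11) equals $\partial_t(YM)$. The general solution of (11) is then

$$YW=a^{-3}\left[\lambda(I)+YM\right],\tag{12}$$

with $\lambda(I)$ arbitrary. For a canonical field without matter, $W=H$ and (12) reduces to the Hamilton–Jacobi relation of Salopek and Bond [20].

Suitable coordinates always exist. Take any smooth $\tau$ with $\dot\tau<0$ on $\mathcal R$, for example $\tau=-t$. Extend it to all real $t$, keeping $\dot\tau$ negative and bounded. The integral curves of $dt/dI=\tau$ then exist on all of $[I_1,I_2]$ and fill the strip. Define $\phi$ on each curve as its value of $t$ at $I=I_1$. Along the curve,

$$v=\exp\left(-\int_{I_1}^I\dot\tau\,dI'\right)$$

is positive and has positive derivative in $I$. Hence $(\phi,v)$ are global coordinates. Extending the right side of (12) smoothly and integrating it along the same curves gives $W$.

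We next evaluate (6), regarding $H$ and $N$ as functions of $(\phi,v)$. Differentiating the first equation in (5) with respect to $v$ gives $(\partial\rho_\phi/\partial v)_{\phi,H}=6\Theta H_v+6m_eN_v$. Therefore

$$H-\Theta=v(H_v-W_v),\qquad \mathcal D=3v\left(\Theta W_v+m_eN_v\right).\tag{13}$$

Suppose that $\rho_e=0$ and $\mathcal D\ne0$, so that $\Theta\neq0$ and $W_v\ne0$. The Friedmann constraint is quadratic in $H$, and its two roots have opposite $\Theta$. On the branch containing our family it fixes $H=H(\phi,v)$. The remaining equation,

$$-2(vW_\phi+W_v\dot v)=3H^2+P,$$

fixes $\dot v$. There is thus exactly one solution through each point $(\phi,v)$, up to the normalization of $a$, and it is the fluid solution. We have shown the following.

**Result 1.** *Every family is represented by an action (3). For a given $\phi(t,I)$, the representing Lagrangians are exactly those given by (10) and (12). If $\rho_e=0$ and $\mathcal D\neq0$, the converse also holds: every flat homogeneous and isotropic solution of the scalar theory, in the region covered and on the same branch, is a solution of the fluid model.*

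If $(a,H)$ are coordinates on the family, one can take $\phi=N$, as is done for a single history in [7]. Then $v=H$ and $Ya=0$, and (12) with constant $\lambda$ is solved by $W=e^{-3\phi}(\lambda I+M)$. Since $\dot W=-3vW-m_e$, Eq. (10) gives

$$\mathcal L=3v^2+\rho_e(e^\phi)+2(v-W)(\theta-3v),\tag{14}$$

where $I$ and $M$ are expressed through $a=e^\phi$ and $H=v$. From (13) and (6),

$$\Theta=vW_v,\qquad \mathcal D=3\Theta^2,\qquad c_s^2=\frac{\Theta(H-\Theta)-\dot\Theta-m_e}{3\Theta^2}.\tag{15}$$

For large enough $|\lambda|$, (12) gives $\Theta\ne0$. The Lagrangian (14) is then free of ghosts, with or without ordinary matter.

### A. The case of a prescribed sound speed

For a single history, $\Theta$ and $\mathcal D$ can be assigned independently. For a family they are tied together by (12) and (13), so stability needs a separate argument.

Let $c^2(t,I)$ be smooth, with $0<c^2\le1$. Put $\lambda=\sigma/\delta$ and $\tau=u/\delta$, where $\sigma=\pm1$ and $\delta>0$ is a constant. By (9) and (12), the relations (13) become

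$$(H-\Theta)\,\dot u=\sigma a^{-3}+m_du+\delta\left(a^{-3}M_I-H_I\right),\tag{16}$$

$$\mathcal D=-\frac3{\dot u}\left[\sigma\Theta a^{-3}+m_e(H-\Theta)u+\delta\left(\Theta a^{-3}M_I+m_eN_I\right)\right].\tag{17}$$

The requirement $c_s^2=c^2$ is

$$\dot\Theta=\Theta(H-\Theta)-m_e-c^2\mathcal D.\tag{18}$$

For each $I$, Eqs. (16)–(18) are two ordinary differential equations for $(u,\Theta)$. Suppose they have a smooth solution on $\mathcal R$ with

$$\Theta\ne0,\qquad\Theta\ne H,\qquad\dot u<0,\qquad\mathcal D>0.\tag{19}$$

Then $\tau=u/\delta$ defines a Lagrangian by the construction above. Its function $\Theta$ also satisfies (16), so it equals the one we solved for. This Lagrangian is stable and has sound speed $c$.

It suffices to establish (19) at $\delta=0$. The inequalities are strict, the system is smooth where they hold, and $\mathcal R$ is compact. By smooth dependence on parameters, the solution persists for small $\delta>0$. This involves no approximation, because the representation is exact for every such $\delta$. We now set $\delta=0$ and treat three situations.

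**(a) $\rho_e=0$ and $p_{df}\le0$.** Here $\varepsilon=-\dot H/H^2\le3/2$, with no restriction on its sign. Choose $\sigma=-1$ and integrate backwards from $u(T)=0$, $\Theta(T)=-H(T)$. Put $z=a^3H^2u$ and $\chi=H/(H-\Theta)$. The system reads

$$\dot u=-\frac{1-\varepsilon z}{a^3(H-\Theta)},\qquad \mathcal D=-\frac{3\Theta(H-\Theta)}{1-\varepsilon z},\qquad \frac{\dot\Theta}{\Theta}=(H-\Theta)\left(1+\frac{3c^2}{1-\varepsilon z}\right).\tag{20}$$

As long as $\Theta<0$ and $0\le z<2/3$, we have $0<\chi<1$ and $1-\varepsilon z\ge1-\tfrac32z>0$. Thus $\dot u<0$, and $z$ is positive for $t<T$. Moreover,

$$-\frac{dz}{dN}=\chi-\left[3-(2-\chi)\varepsilon\right]z\le\chi\left(1-\tfrac32z\right)\le1-\tfrac32z.$$

Integrating back from $z(T)=0$ gives

$$1-\varepsilon z\ \ge\ 1-\tfrac32z\ \ge\ \left[a(t)/a(T)\right]^{3/2}.\tag{21}$$

By (20), $|\Theta|$ decreases towards the past. With (21), this bounds $\dot\Theta/\Theta$, so $\Theta$ cannot reach zero. The solution therefore extends to $t=0$ and satisfies (19).

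**(b) $\rho_e=0$ and $m_d\ge0$.** Choose $\sigma=1$ and $\Theta(0)=2H(0)$. Put $\Delta=\Theta-H$ and $y=1+a^3m_du$. Then

$$\dot u=-\frac{y}{a^3\Delta},\qquad\mathcal D=\frac{3\Theta\Delta}{y},\qquad\dot\Theta=-\Theta\Delta\left(1+\frac{3c^2}{y}\right).\tag{22}$$

While $u\ge0$ and $\Delta>0$, we have $y\ge1$ and $\Theta$ decreases. Hence $\dot\Delta=m_d+\dot\Theta\ge-4\Theta(0)\Delta$. This gives a positive lower bound for $\Delta$ that is independent of $u(0)$. It follows that $\dot u\ge-C(1+u)$, with $C$ independent of $u(0)$ and $I$. The choice $u(0)=e^{CT}$ keeps $u$ positive up to $t=T$, and (19) holds.

**(c) Ordinary matter with $m_e\ge0$, and a dark fluid with $m_d\ge0$ and $\dot p_{df}\le0$.** We first set $c=0$ as well. Choose $\sigma=1$, $\Theta(0)=2H(0)$ and $u(0)=0$, with $\Delta$ and $y$ as in (b). Equation (18) becomes $\dot\Delta=m_d-(H+\Delta)\Delta$, so $\Delta$ stays positive and bounded. Again $\dot u=-y/(a^3\Delta)$. Energy conservation gives $\partial_t(a^3m_d)=\tfrac12a^3\dot p_{df}$, and hence

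$$\dot y=\tfrac12a^3\dot p_{df}\,u-\frac{m_d}{\Delta}\,y.\tag{23}$$

While $y>0$ we have $u\le0$, so the first term is non-negative and $y$ cannot reach zero. Thus $\dot u<0$. The bracket in (17) is $\Theta a^{-3}+m_e\Delta|u|>0$, and (19) holds. By continuity it also holds when $\delta$ and $\max c^2$ are both small.

**Result 2.** *Let the dark fluid be the only source. Suppose that $p_{df}\le0$ on $\mathcal R$, or that $\rho_{df}+p_{df}\ge0$ on $\mathcal R$. Then for every smooth $c^2$ with $0<c^2\le1$ there is a stable Lagrangian (3) with $c_s^2=c^2$ whose homogeneous dynamics is equivalent to that of the fluid, in the sense of Result 1. With ordinary matter, under the hypotheses (c), a stable representation exists for every sufficiently small smooth $c^2>0$.*

The condition $p_{df}\le0$ holds whenever $p_{de}\le0$ and $\eta\ge0$, for any interaction. It allows any number of phantom crossings.

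### B. The case of a constant equation of state parameter

Take $\rho_e=0$, $p_{de}=w\rho_{de}$ with $w\neq0$, the viscosity (8), and $Q=3H(b_1\rho_m+b_2\rho_{de})$. The ratio $r=\rho_m/\rho_{de}$ is allowed to evolve. In the variables $\varrho_i=H^{-3\beta}\rho_i$, with a prime denoting $d/dN$, Eqs. (7) are linear:

$$\varrho_{de}'=-3(1-\alpha+w+b_2)\varrho_{de}-3b_1\varrho_m,\qquad \varrho_m'=3b_2\varrho_{de}-3(1-\alpha-b_1)\varrho_m.$$

The eigenvalues are $-k_\pm$, where

$$k_\pm=3(1-\alpha)+\tfrac32\left[w+b_2-b_1\pm\sqrt{(w+b_2-b_1)^2+4b_1w}\right].\tag{24}$$

We assume that they are real and distinct, that $k_+>0$, and that $\nu\equiv2-3\beta\ge1$. Since $\varrho_{de}+\varrho_m=3H^\nu$, the general solution has

$$H^\nu=C_+a^{-k_+}+C_-a^{-k_-}.$$

Constant $r$, as assumed in [5], means $C_+C_-=0$. Whenever $C_+>0$ we can rescale $a$ so that $C_+=1$, and take $I=C_-$. Then (14) becomes

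$$\mathcal L=3v^2+2\left[v-\lambda e^{(k_--3)\phi}\left(v^\nu-e^{-k_+\phi}\right)\right](\theta-3v),\qquad\lambda>0.\tag{25}$$

From (15) we obtain $\Theta=\lambda\nu a^{k_--3}H^\nu>0$ and

$$c_s^2=\frac13\left[\frac H\Theta(4+s)-1\right],\qquad s=(k_+-k_-)a^{-k_+}H^{-\nu}>0.\tag{26}$$

Also $\nu\varepsilon=k_-+s$, which gives

$$\left[\ln(H/\Theta)\right]'=3-k_-/\nu+(1-1/\nu)s.$$

If $k_-<3\nu$, a solution with $\Theta<4H$ at one time is therefore stable at all later times. Taking $\lambda$ small ensures this for any compact set of initial data with $C_+>0$.

Thus the single Lagrangian (25) reproduces every solution with $C_+>0$, over its whole lifetime and without ghosts. For $k_-<0$ and $C_->0$ these solutions cross the phantom divide. The sound speed (26) eventually exceeds one. On a finite interval this can be avoided by using Result 2 instead.

### C. The case of a thermodynamic equation of state parameter

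Take $\rho_e=0$, $p_{de}=A\rho_{de}^n-\rho_{de}$ with $n>1$, and the viscosity (8) with $\nu\ne0$. For evolving $r$ and any $Q$, Result 2 applies wherever $p_{df}\le0$. For constant $r$, as in [5], there is again a closed form. The sum of Eqs. (7) gives

$$\nu\frac{H'}H=-k-\kappa H^{2n-2},\qquad k=3\left(\frac r{1+r}-\alpha\right),\qquad\kappa=A\left(\frac3{1+r}\right)^n.$$

This equation is linear in $H^{2-2n}$. For $k\ne0$ it has the first integral

$$I=a^{-\gamma}\left(H^{2-2n}+\kappa/k\right),\qquad\gamma=2(n-1)k/\nu.$$

Hence

$$\mathcal L=3v^2+2\left[v-\lambda e^{-(3+\gamma)\phi}\left(v^{2-2n}+\frac\kappa k\right)\right](\theta-3v),\qquad\lambda<0.\tag{27}$$

Now $\Theta=2(1-n)\lambda a^{-3-\gamma}H^{2-2n}>0$, so there is no ghost, and

$$c_s^2=\frac13\left[\frac H\Theta\left(4-\frac{2(n-1)\kappa}{\nu}H^{2n-2}\right)-1\right].\tag{28}$$

On any compact set where the inner bracket is positive, the mode is stable for small $|\lambda|$. The Lagrangian (27) is exact. It needs none of the approximations of small $\beta$, late time and large $n$ used in [5].

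## V. The dependence on ordinary matter

The Lagrangians of Result 1 depend on $\rho_e(a)$. We now ask whether some other action could describe the fluid whatever matter accompanies it. The argument adapts the classical principle that Lagrangian systems have a self-adjoint linear response [21]. The difficulty of deriving dissipation from an ordinary action is well known [22,23].

Let $S_d$ be any covariant action for finitely many scalars $\phi^A$. Its Lagrangian is assumed smooth and may contain finitely many derivatives of the scalars and the metric.

Fix a fluid solution on $[0,T]$ and deform its history to $N+\sum_js_j\xi_j$, where the $\xi_j$ are smooth and compactly supported in $(0,T)$. Evolve the fluid on this metric from the same initial data. For small $s_j$ this is again a cosmological solution, with $\rho_e=3H^2-\rho_{df}$. We call $S_d$ *universal* if, for every finite set of $\xi_j$, its field equations on these metrics have homogeneous solutions that are smooth in $(t,s_j)$ and have pressure $p_{df}$.

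Evaluate a universal action on these solutions, per unit comoving volume. With $\partial_j=\partial/\partial s_j$,

$$\partial_jS_d=3\int_0^Ta^3p_{df}\,\xi_j\,dt+\Big[\sum_{b=1}^{L}\pi_b\,\partial_jq_b\Big]_0^T.$$

The $q_b$ are the scalars and those of their time derivatives that occur in the boundary term, and the $\pi_b$ are their momenta. The number $L$ depends only on $S_d$. Equality of the mixed derivatives at $s_j=0$ gives

$$\Omega_{ij}\equiv\int_0^T\left[\xi_j\,\partial_i(a^3p_{df})-\xi_i\,\partial_j(a^3p_{df})\right]dt=-\frac13\Big[\sum_b\left(\partial_i\pi_b\,\partial_jq_b-\partial_j\pi_b\,\partial_iq_b\right)\Big]_0^T.\tag{29}$$

Hence the rank of $\Omega$ is at most $4L$, however many deformations are used.

We now compute $\Omega$ from the fluid. Write (7) as $\dot{\boldsymbol\rho}=\mathbf f(\boldsymbol\rho,H,\dot H)$, and write $p_{df}=p(\boldsymbol\rho,H,\dot H)$. Subscripts on $\mathbf f$ and $p$ denote partial derivatives. Set

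$$\partial_j\boldsymbol\rho=\mathbf f_{\dot H}\,\dot\xi_j+\mathbf g\,\xi_j+\mathbf e_j,\qquad \mathbf g=\mathbf f_H+\mathbf f_{\boldsymbol\rho}\mathbf f_{\dot H}-\frac{d}{dt}\mathbf f_{\dot H}.$$

The linearized equation becomes $\dot{\mathbf e}_j=\mathbf f_{\boldsymbol\rho}\mathbf e_j+(\mathbf f_{\boldsymbol\rho}\mathbf g-\dot{\mathbf g})\xi_j$, with $\mathbf e_j(0)=0$. Thus $|\mathbf e_j|\le C\|\xi_j\|$, where $\|\cdot\|$ is the maximum norm. It follows that

$$\partial_j(a^3p_{df})=A_2\ddot\xi_j+A_1\dot\xi_j+O(\|\xi_j\|),\qquad A_2=a^3p_{\dot H},\qquad A_1=a^3\left(p_H+p_{\boldsymbol\rho}\cdot\mathbf f_{\dot H}\right).$$

One integration by parts gives

$$\Omega_{ij}=\int_0^T(A_1-\dot A_2)(\dot\xi_i\xi_j-\dot\xi_j\xi_i)\,dt+O(\|\xi_i\|\,\|\xi_j\|).\tag{30}$$

Suppose that $A_1-\dot A_2$ has no zero on some interval. Choose there $J>2L$ bump functions $\psi_1,\dots,\psi_J$ with disjoint supports, and use the $2J$ deformations $\psi_i\sin\ell t$ and $\psi_i\cos\ell t$. As $\ell\to\infty$, the matrix $\Omega/\ell$ tends to a block diagonal matrix. Its antisymmetric $2\times2$ blocks have entries $\pm\int(A_1-\dot A_2)\psi_i^2\,dt\ne0$. For large $\ell$ the rank is then $2J>4L$, which contradicts (29). Universality therefore requires

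$$p_H+p_{\boldsymbol\rho}\cdot\mathbf f_{\dot H}=a^{-3}\frac d{dt}\left(a^3p_{\dot H}\right).\tag{31}$$

If $p$ does not depend on $\dot H$, this says that $p_H=0$.

Now take a one-component fluid with equilibrium pressure $\bar p(\rho)$ and viscosity (8). This includes both constant-$r$ models of [5]. Here $p=\bar p-3\alpha H^2-3\beta\dot H$ and $f=-3H(\rho+p)$, so (31) becomes

$$2\alpha=3\beta\left(1+\frac{d\bar p}{d\rho}\right).\tag{32}$$

For $\bar p=\bar w\rho$ this condition is also sufficient. Consider

$$\mathcal L=Cv^{1+1/\bar w}+\tfrac12\beta\,\theta^2,\tag{33}$$

with $C$ chosen to match the initial density. The first term is a perfect fluid with equation of state parameter $\bar w$. The second adds $\tfrac92\beta H^2$ to the density and $-\tfrac92\beta H^2-3\beta\dot H$ to the pressure. On every history the total pressure is then

$$p=\bar w\rho-\tfrac92(1+\bar w)\beta H^2-3\beta\dot H,$$

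which is the required one when (32) holds. For $\bar w=0$ the first term is replaced by a Lagrange multiplier imposing $v=1$, and one recovers the imperfect dark matter of [24].

**Result 3.** *A universal action can exist only if (31) holds. None exists if the equilibrium pressure and a non-zero viscosity depend only on the densities. For the viscosity (8) and $\bar p=\bar w\rho$, one exists if and only if $2\alpha=3\beta(1+\bar w)$. For the thermodynamic equation of state, with constant $r$, $A\ne0$ and non-constant density, none exists unless $\alpha=\beta=0$.*

## VI. Final remarks

We have extended the scalar field unification of [5] from particular solutions of two models to two-dimensional regions of the phase space of any smooth interacting viscous dark fluid. The description is exact. For a dark fluid with non-positive effective pressure and no other source, it can be made stable with any sound speed up to that of light, including across the phantom divide. Since Section IV uses only the family $a(t,I)$, Results 1 and 2 also apply to families of solutions of causal viscous theories. Result 3 shows that the dependence of the Lagrangian on ordinary matter cannot in general be removed by adding scalars or higher derivatives.

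The results have the following limits. The equivalence concerns the homogeneous dynamics: the perturbations are those of the scalar theory and are not claimed to match those of the viscous fluid. Result 2 holds on finite, though arbitrarily long, time intervals. With ordinary matter, the scalar theory has further solutions outside the represented family, and we have proved stability only under the hypotheses (c).

Finally, construction (a) has $\alpha_B>2$. Braiding of this size is subject to constraints beyond the linear criteria used here, such as instabilities induced by gravitational waves [25]. We have made no comparison with observations.
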